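# Finite-time blow-up in three-dimensional nonlinear thermoviscoelasticity with constant specific heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional equations of a Kelvin–Voigt solid whose stress is affine in the temperature, with or without the strain-gradient energy used for shape memory alloys. Global regularity is classical in one dimension. In three dimensions it has been obtained for large data only after the thermal coupling is weakened at high temperature. We show that it fails for the unmodified system. For every choice of the constant viscosity, conductivity and capillarity coefficients, we construct a smooth, convex, globally Lipschitz coupling function that admits a backward self-similar solution. We then obtain blow-up from smooth data in every smooth bounded domain, for every smooth elastic energy and without external sources. Temperature and velocity become unbounded, while the strain remains as small as we wish.

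## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and let $T>0$. We study the following system for a displacement $u$ and an absolute temperature $\theta$ in $\Omega\times(0,T)$:

$$u_{tt}-Qu_t+kQ^2u=\operatorname{div}\big(\theta F_1'(e(u))+F_2'(e(u))\big),\tag{1.1}$$

$$\theta_t-\kappa\Delta\theta=\theta F_1'(e(u)):e(u_t)+\mathbb De(u_t):e(u_t).\tag{1.2}$$

Here $e(u)$ is the symmetric gradient, $\mathbb De=2\mu e+\lambda(\operatorname{tr}e)I$ defines the viscosity tensor, and $Qu=\operatorname{div}\mathbb De(u)$. The constants $\kappa>0$ and $k\ge0$ are the heat conductivity and the capillarity. The boundary and initial conditions are

$$u=0,\qquad kQu=0,\qquad \partial_{\boldsymbol n}\theta=0\qquad\text{on }\partial\Omega\times(0,T),\tag{1.3}$$

$$u(0)=u_0,\qquad u_t(0)=u_1,\qquad\theta(0)=\theta_0\qquad\text{in }\Omega.\tag{1.4}$$

We ask whether smooth data always give a global regular solution when $F_1$ and $F_2$ are smooth and of moderate growth. We prove that they do not, even if $F_1$ is convex and Lipschitz and $F_2$ is a positive definite quadratic form.

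### 1.1. Modeling Considerations and Earlier Results

With density and specific heat normalized to one, the system derives from the free energy

$$-\theta\log\theta+\theta F_1(e(u))+F_2(e(u))+\tfrac k2|Qu|^2 .$$

For $k=0$ it describes nonlinear Kelvin–Voigt thermoviscoelasticity. For $k>0$ it is Pawłow's model [16] for shape memory materials, with a free energy of the form proposed by Falk and Konopka [9].

In one dimension, large smooth solutions are global under suitable constitutive assumptions. This goes back to Dafermos [5] and Dafermos and Hsiao [6]; see [20, 23] for shape memory energies.

In three dimensions, global solutions are known for small data [22] and in weak or renormalized classes [2, 21]. The regularity results for large data modify the model.

- Pawłow and Zajączkowski [18] treat a specific heat proportional to $\theta$.
- For $k>0$, the papers [17, 24] replace $\theta F_1$ by a coupling that is concave in $\theta$ and grows like $\theta^r$. Yoshikawa, Pawłow and Zajączkowski [24] reach $r<5/6$.

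To our knowledge, the original case $r=1$ has remained open, both for $k=0$ and for $k>0$.

**Remark 1.1.** The known implosions of viscous gases, due to Merle, Raphaël, Rodnianski and Szeftel [14] and, with heat conduction, to Gu and Huang [11], follow an inviscid profile and involve unbounded compression. Our singularity has bounded strain and Leray's scaling, so viscosity and conduction act at leading order. Solutions with this scaling were excluded for incompressible fluids in [15], under an integrability condition, and for radial flows of ideal gases in [10], under smallness or finite energy conditions.

Our profile is a spherical front that converges into cold material. Behind it the material is almost incompressible. We construct the stress and the temperature first, and then read off $F_1'$ as their quotient. Choosing a nonlinearity to fit a solution is a familiar device; see Pierre and Schmitt [19]. The difficulty here is to keep the temperature positive and the quotient monotone.

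To pass to a bounded domain we adjust finitely many unstable modes, as in [4, 14]. We then glue an inner and an outer problem, in the spirit of [1].

## 2. Notation, Assumptions and Main Results

We write $\|\cdot\|$ for the norm of $L^6$ and $\|\cdot\|_\infty$ for that of $L^\infty$, on $\Omega$ or on $\mathbb R^3$. For functions of a radial variable $y$, we set $\Delta=\partial_y^2+\frac2y\partial_y$.

The class $\mathcal C$ consists of the functions on $[0,\infty)$ that are $C^\infty$ functions of $y^2/(1+y^2)\in[0,1]$. They are thus smooth in $y^2$ at the origin and in $y^{-2}$ at infinity. The letter $C$ denotes positive constants that may change from line to line.

Our assumptions are the following.

**A1.** $\mu>0$, $2\mu+3\lambda>0$, $\kappa>0$ and $k\ge0$. We set $\nu:=2\mu+\lambda$ and $\gamma:=k\nu^2$.

**A2.** $\Omega\subset\mathbb R^3$ is bounded, connected and smooth, and $0\in\Omega$.

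**A3.** $F_2$ is a $C^\infty$ function on symmetric matrices.

We use the following classical facts [7]. On $L^6(\mathbb R^3)$, and on $L^6(\Omega)$ with Dirichlet conditions, $Q$ generates an analytic semigroup of angle $\pi/2$ with domain contained in $W^{2,6}$. The same holds for the Neumann Laplacian. The linear parts of (1.1)–(1.3) have maximal $L^6$ regularity; see also [24].

**Lemma 2.1.** *Let $u_{tt}-Qu_t+kQ^2u=0$ and $\theta_t=\kappa\Delta\theta$, either in $\mathbb R^3$, or in $\Omega$ with (1.3) and $u_0=0$. Then, for $0<t\le1$,*

$$\begin{aligned}&\|\nabla^2u\|+\|u_t\|+t^{1/2}\big(k\|\nabla^3u\|+\|\nabla u_t\|\big)+t^{3/4}\|\nabla u_t\|_\infty+t^{7/8}\|\nabla u_t\|_{C^{1/4}}\\&\qquad\le C\big(\|\nabla^2u_0\|+\|u_1\|\big),\end{aligned}$$

*and $\|\theta\|+t^{1/2}\|\nabla\theta\|\le C\|\theta_0\|$.*

*Proof.* If $k=0$, then $u_t=e^{tQ}u_1$ and $Qu=Qu_0+u_t-u_1$.

If $k>0$, the pair $W=(Qu,u_t)$ solves $W_t=\mathbf MQW$ with $\mathbf M=\left(\begin{smallmatrix}0&1\\-k&1\end{smallmatrix}\right)$. The eigenvalues of $\mathbf M$ have positive real part. Hence $e^{t\mathbf MQ}=\frac1{2\pi i}\oint e^{twQ}(w-\mathbf M)^{-1}dw$, on a contour in the right half-plane.

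In both cases the claim follows from $\|\nabla^je^{twQ}v\|\le Ct^{-j/2}\|v\|$ for $j\le2$, elliptic regularity and interpolation. ∎

A *strong solution* on $[0,T)$ is a solution of (1.1)–(1.4) with $u_t,\theta\in W^{2,1}_6$ and $ku\in W^{4,2}_6$ on $\Omega\times(0,T')$ for every $T'<T$. On these cylinders $\theta$, $\nabla u$ and $\nabla u_t$ are bounded. The $L^2$ estimate for the difference of two triples $(\nabla u,u_t,\theta)$ therefore shows that strong solutions are unique.

**Theorem 2.2 (Existence of a self-similar solution).** *Suppose that **A1** holds and let $\delta>0$. There exist a convex function $\Phi\in C^\infty(\mathbb R)$, with $\Phi\ge0$ and $\Phi''$ compactly supported, and profiles $U,\Theta$ with*

$$(1+y^2)\,U/y\in\mathcal C,\qquad(1+y^2)\,\Theta\in\mathcal C,\qquad\Theta>0,\qquad V:=\tfrac12(yU'-U)\not\equiv0,$$

*such that*

$$\bar u=\sqrt\tau\,U(y)\frac x{|x|},\qquad\bar\theta=\frac{\Theta(y)}\tau,\qquad\tau=-t,\quad y=\frac{|x|}{\sqrt\tau},\tag{2.1}$$

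*solves (1.1)–(1.2) in $\mathbb R^3\times(-\infty,0)$ with $F_1(e)=\Phi(\operatorname{tr}e)$ and $F_2=0$. Moreover, $|\nabla\bar u|\le\delta$.*

**Theorem 2.3 (Blow-up in bounded domains).** *Suppose that **A1**–**A3** hold. Let $\delta$ and $F_1$ be as in Theorem 2.2, and let $\theta_*>0$. There is $\eta>0$ such that, for every sufficiently small $T>0$, one can find data*

$$u_0,\ u_1,\ \theta_0-\theta_*\in C_c^\infty(\Omega),\qquad\theta_0\ge\theta_*,$$

*for which (1.1)–(1.4) has a strong solution on $[0,T)$ with $\theta>0$, $|\nabla u|\le2\delta$ and*

$$\Big|(T-t)\,\theta-\Theta\Big(\frac{|x|}{\sqrt{T-t}}\Big)\Big|+\Big|\sqrt{T-t}\;u_t-V\Big(\frac{|x|}{\sqrt{T-t}}\Big)\frac x{|x|}\Big|\le C(T-t)^\eta\tag{2.2}$$

*in $\Omega\times[0,T)$. In particular, $\theta(0,t)\to\infty$ and $\|u_t(t)\|_\infty\to\infty$ as $t\uparrow T$.*

**Remark 2.4.** The function $F_1$ does not depend on $\Omega$, $F_2$ or $\theta_*$. If $F_2$ is uniformly convex, so is $\theta F_1+F_2$ at every temperature. The singularity is therefore not caused by a loss of material stability. Nor can a growth condition in the strain remove it, since only strains of size at most $2\delta$ occur.

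**Remark 2.5.** The coupling $\Phi$ is constructed, and it depends on the constants in **A1**. The theorems disprove global regularity for the class (1.1)–(1.2). They do not decide the question for a prescribed coupling, such as a linear one or the polynomial of [9].

## 3. Existence of a Self-Similar Solution

This section proves Theorem 2.2. Given a velocity profile $V$, we set

$$h:=\frac Vy,\qquad Z:=\frac{yV}2,\qquad D:=V'+\frac{2V}y=\frac{2(yZ)'}{y^2}.$$

The dilatation $d:=U'+2U/y$ satisfies $d'=2D/y$. We insert (2.1) in the system and integrate the momentum equation once. With an integration constant $c$, we obtain

$$Z-c=q+\nu D-\gamma\Delta d,\qquad\text{where }\ y^2\Delta d=2(yD)',\tag{3.1}$$

$$\mathcal H\Theta:=\Theta+\frac y2\Theta'-\kappa\Delta\Theta=S,\qquad S:=qD+\Xi .\tag{3.2}$$

Here $q=\Theta\,\Phi'(d)$ is the thermal stress, and

$$\Xi:=\nu D^2-8\mu hD+12\mu h^2$$

is the viscous dissipation. By **A1**, $\Xi$ is positive definite in $(D,h)$.

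We treat $q$ as an unknown and recover $\Phi$ at the end. We always have $c>0$, and we write $z:=Z/c$. The number $N$ below is large and depends only on the constants in **A1**.

### 3.1. Preliminary Tools

**Energy inequality.** Equations (3.1)–(3.2) and the identity $8hD-12h^2=4(yV^2)'/y^2$ give

$$\Big\{y^2\Big[\frac y2\Big(\Theta-\frac{V^2}2-\frac{\gamma d'^2}2\Big)+cV+\frac{4\mu V^2}y-\kappa\Theta'\Big]\Big\}'=\frac{y^2}2\Big(\Theta+\frac{V^2}2+\frac{\gamma d'^2}2\Big).$$

Suppose that the solution is regular at the origin and that $\Theta\ge0$ on $[0,y]$. Then the square bracket is nonnegative. Since $cV=yV^2/(2z)$, it follows that

$$\kappa\Theta'\le\frac y2\Big(\Theta-\frac{V^2}3\Big)\qquad\text{whenever }y\ge N\text{ and }z(y)\ge N.\tag{3.3}$$

**The operator $\mathcal H$.** Define

$$M(w):=\sum_{j\ge0}M_jw^j=\sqrt{\pi/w}\;e^{w/4}\operatorname{erf}(\sqrt w/2),\qquad M_0=1,\quad M_{j-1}=2(2j+1)M_j .$$

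Then $M(y^2/\kappa)$ is the solution of $\mathcal H\Theta=0$ that is regular at the origin.

Near infinity, set $g:=y^2\Theta$ and $\xi:=y^{-2}$. The equation $\mathcal H\Theta=S$ becomes

$$\frac y2g'-\kappa\Big(g''-\frac2yg'\Big)=y^2S+\frac{2\kappa g}{y^2}.$$

It is satisfied if

$$g'(y)=\frac{y^2}\kappa\int_y^\infty e^{(y^2-s^2)/4\kappa}\Big(S+\frac{2\kappa g}{s^4}\Big)ds.\tag{3.4}$$

With $R:=y^4S+2\kappa g$, the substitution $s^2=y^2+4\kappa\sigma$ turns (3.4) into

$$\frac{dg}{d\xi}=-\int_0^\infty e^{-\sigma}(1+4\kappa\sigma\xi)^{-5/2}\,R\Big(\frac\xi{1+4\kappa\sigma\xi}\Big)d\sigma .$$

Suppose that $y^4S$ is smooth in $\xi$ up to $\xi=0$. This Volterra equation then has a unique solution for each value of $g$ at $\xi=0$. The solution depends continuously on the data, and differentiation under the integral shows that it is smooth in $\xi$. We call such solutions *decaying*.

Let $\Theta_\infty$ be the decaying solution with $S=0$ and $g|_{\xi=0}=1$. It is positive by the maximum principle. Hence a decaying solution on $[L,\infty)$ can be given any value at $L$. Moreover, $\Theta_\infty$ and $M(y^2/\kappa)$ are independent. So for a source given on $[0,\infty)$ there is exactly one decaying solution that is regular at the origin.

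### 3.2. The Outer Profile

Given $c>0$, $L\ge N$ and $z_L\ge N$, define for $y\ge L$

$$Z_+:=cz,\qquad z:=\sqrt{1+Y^2/y^2},\qquad Y^2:=L^2(z_L^2-1).\tag{3.5}$$

Let $q_+$ be given by (3.1). Given also $\Theta_L\ge0$, let $\Theta_+$ be the decaying solution of (3.2) with $\Theta_+(L)=\Theta_L$.

**Lemma 3.1.** *We have $D_+>0$, $q_+>0$ and $(y^2\Theta_+)'>0$ on $[L,\infty)$. If $L^2\Theta_L\ge c^2z_L^2$, then in addition*

$$\Theta_+'(L)<0,\qquad y\Big(\log\frac{q_+}{\Theta_+}\Big)'\ge\frac{L^2}{8y^2}.\tag{3.6}$$

*Proof.* Direct computation gives

$$D_+=\frac{2c}{y^2z},\qquad h_+=\frac{2cz}{y^2},\qquad\frac{y^2q_+}c=\Lambda-\frac{2\nu}z-\frac{4\gamma}{y^2z^3},\qquad\Lambda:=\frac{Y^2}{1+z}.$$

Put $\omega:=1-1/z$. This function is decreasing, and $yz'=-\omega(1+z)$. The function $y^2\omega=\Lambda/z$ is increasing, so that

$$\Lambda\ge y^2\omega\ge L^2/2.\tag{3.7}$$

Consequently $y^2q_+/c=\Lambda+O(1)$ and $y(y^2q_+/c)'=\omega(\Lambda+O(1))$. For large $N$ we infer that

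$$q_+>0,\qquad y\big(\log(y^2q_+)\big)'\ge\omega/2.\tag{3.8}$$

Next, $0<q_+\le c(z-1)$ and $D_+\le h_+$ imply

$$0<y^2S\le2c^2\omega+Cc^2z_L^2/y^2 .$$

By the maximum principle $g=y^2\Theta_+\ge0$. With $G:=\sup g$, formula (3.4) yields

$$0<yg'\le4c^2\omega+C(c^2z_L^2+G)/y^2 .$$

Since $\int_L^\infty\omega\,dy/y=\int_1^{z_L}dz/(1+z)\le\log z_L$, integration gives $G\le2(g(L)+c^2z_L^2)$ for large $N$. Using (3.7), we arrive at

$$0<yg'\le C\big(z_L^{-2}+L^{-2}\big)\,\omega\,\big(g(L)+c^2z_L^2\big)\le\frac\omega8\big(g(L)+c^2z_L^2\big).$$

If $g(L)\ge c^2z_L^2$, then $yg'/g\le\omega/4$. Together with (3.7) and (3.8), this proves (3.6). ∎

### 3.3. The Inner Profile

Consider a solution of (3.1)–(3.2) on $[0,L]$ with $L\ge N$, $z(L)\ge N$ and $\Theta(L)\ge0$. Attach to it the outer profile with the same values of $c$, $z(L)$ and $\Theta(L)$. The remaining mismatches are measured by

$$\Gamma(L):=\Theta'(L)-\Theta_+'(L),\qquad E(y):=y^2ZD-2c^2 .$$

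Indeed, $E(L)=0$ means that $D(L)=D_+(L)$.

**Lemma 3.2.** *There exist $c>0$, $L\ge N$ and a solution of (3.1)–(3.2) on a neighborhood of $[0,L]$, with $D,q,\Theta$ smooth in $y^2$, such that*

$$D(0)=0,\qquad\Theta>0,\qquad z(L)\ge N,\qquad\Gamma(L)=0,\qquad\gamma E(L)=0 .$$

*In addition, one of the following holds on $[0,L]$:*

1. *$q<0$, and both $d$ and $q/\Theta$ have positive derivative with respect to $y^2$;*
2. *$q\equiv0$ and $d\le d(L)$.*

*Proof.* We first solve (3.1) with the prescribed stress $q=-\vartheta M(y^2/\kappa)$, where $\vartheta\ge0$. Write $D=\sum_jM_ja_jy^{2j}$ with $a_0=0$. Then

$$Z=\sum_{j\ge1}M_ja_{j-1}y^{2j},\qquad\Delta d=\sum_{j\ge0}M_ja_{j+1}y^{2j},$$

and (3.1) is equivalent to

$$c=\vartheta+\gamma a_1,\qquad\gamma a_{j+1}-\nu a_j+a_{j-1}=-\vartheta\kappa^{-j}\quad(j\ge1).\tag{3.9}$$

**First step: the case $4\gamma>\nu^2$.** Let $\beta$ be the root of $\gamma\beta^2-\nu\beta+1=0$ with positive imaginary part. Its real part is also positive. Take $\vartheta=0$ and $a_j=\operatorname{Im}\beta^j$. Then $q=0$ and $c>0$, and with $m(y):=M(\beta y^2)$ we have

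$$D=\operatorname{Im}m,\qquad Z=\operatorname{Im}\frac{m-1}\beta .$$

As $y\to\infty$, the formula for $M$ gives $m'/m=\beta y/2+O(1/y)$. An integration by parts then gives

$$d=4y^{-2}\operatorname{Im}(m/\beta)+O(|m|y^{-4}).$$

The large local maximum points of $d$ are the points $y_n$ where $\arg m=(2n+1)\pi$. There $\operatorname{Im}(m/\beta)=|m|\operatorname{Im}\beta/|\beta|^2$. So $Z(y_n)$ and $d(y_n)$ are positive and grow exponentially in $n$, and

$$d(y_n)/d(y_{n-1})\to e^{2\pi\operatorname{Re}\beta/\operatorname{Im}\beta}>1 .$$

Let $y_n'$ be the point where $\arg m=(2n+1)\pi-1/n$. On $[y_n',y_n]$ we have $Z\sim Z(y_n)$ and $d\sim d(y_n)$. For large $n$ we also have $E(y_n')>0>E(y_n)$. We choose $L\in(y_n',y_n)$ with $E(L)=0$. Then $z(L)\ge N$ and $d\le d(L)$ on $[0,L]$.

Continue $Z$ by (3.5). The source $S$ is nonnegative on $[0,L]$ and positive beyond $L$. The regular decaying solution of $\mathcal H\Theta=S$ is therefore positive, and it satisfies $\Gamma(L)=0$ by definition. This gives alternative 2.

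From now on, $0\le4\gamma\le\nu^2$.

**Second step: the linear problem.** Let $L_0\ge N$ be large. If $\gamma=0$, we take $\vartheta=1$. Then (3.9) gives $c=1$, $a_1=1/(\nu\kappa)$ and $a_j>0$ for $j\ge1$.

If $\gamma>0$, let $p_j$ solve the homogeneous recurrence with $p_0=0$ and $p_1=1$. Then

$$a_j=a_1p_j-\vartheta r_j,\qquad r_j:=\gamma^{-1}\sum_{i=1}^{j-1}\kappa^{-i}p_{j-i}.$$

The characteristic roots are positive, so $p_j>0$ for $j\ge1$. Also $p_j^2-p_{j-1}p_{j+1}=\gamma^{1-j}>0$. Thus $p_{j-1}/p_j$ is strictly increasing, and hence so is $r_j/p_j$.

Fix $a_1$ by requiring $D(2L_0)=0$ when $\vartheta=1$:

$$a_1=\frac{\sum_jM_jr_j(2L_0)^{2j}}{\sum_jM_jp_j(2L_0)^{2j}}\ge\frac1C .$$

Here $C$ is independent of $L_0$, because $r_j/p_j\ge r_2/p_2>0$ for $j\ge2$.

For $\vartheta=1$ the sequence $(a_j)_{j\ge1}$ changes sign exactly once. Comparing every power of $y/2L_0$ with the first one that has a negative coefficient, we find that $D<0$ for $y>2L_0$ and that

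$$D\ge M_1a_1y^2\big(1-y^2/(2L_0)^2\big)\qquad\text{on }[0,2L_0].\tag{3.10}$$

Lowering $\vartheta$ increases $D$. So (3.10) and $c\le Ca_1$ hold for all $\vartheta\in[0,1]$. They also hold when $\gamma=0$. In all cases $z(L_0)\ge L_0^4/C$ and $D(L_0)\ge cL_0^2/C$. We fix $L_0$ so large that $z(L_0)>2N$ and $E(L_0)>0$.

**Third step: small nonlinear solutions.** For $0<\varepsilon<1/2$, solve (3.1)–(3.2) with

$$q=-\alpha\Theta,\qquad\alpha(y):=1-\frac{\varepsilon y^2}{1+y^2},\qquad\Theta(0)=\varepsilon\vartheta,\qquad D(0)=0,\qquad c=\varepsilon(\vartheta+\gamma a_1).$$

Multiplying the equations by $y^2$ and integrating from the origin gives a Volterra system. Its solution is analytic in $y^2$ near the origin and depends continuously on the parameters.

The source $S$ is quadratic in the unknowns. Hence, as $\varepsilon\to0$, the solution divided by $\varepsilon$ converges smoothly on $[0,3L_0]$ to the linear one, whose temperature is $\vartheta M(y^2/\kappa)$. The convergence is uniform in $\vartheta$. We fix $\varepsilon$ so small that:

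- (a) for all $\vartheta$ under consideration, $D/y^2>0$ on $[0,L_0]$, $z(L_0)>2N$ and $E(L_0)>0$;
- (b) for $\vartheta=1$, we have $\Theta>0$ on $[0,3L_0]$, and $\Theta'>0$ and $y^2\Theta>Z^2$ on $[L_0,3L_0]$;
- (c) for $\vartheta=1$ and $\gamma>0$, we have $D(3L_0)<0$.

**Fourth step: the exit point.** Suppose that $\Theta>0$ on $[0,L_0)$. Continue the solution beyond $L_0$ as long as $\Theta>0$ and $E>0$, and call the endpoint $L_*\in[L_0,\infty]$. Before $L_*$ we have $D>0$, so $yZ$ is increasing. We claim that $z\ge N$ up to $L_*$, that $L_*<\infty$, and that the exit is transversal.

As long as $\nu D>Z/8$, we have $Z'=yD/2-Z/y>0$. If $\gamma=0$, then $\nu D=Z-c+\alpha\Theta$, so this inequality persists and $E$ stays positive.

If $\gamma>0$, suppose that $\nu D\le Z/8$ holds for the first time at some $y_1\in[L_0,L_*)$. Then $Z_1:=Z(y_1)\ge2Nc$. For $y_1\le y<\min(2y_1,L_*)$ we have $Z\ge Z_1/2$. While $\nu D\le Z_1/8$, equation (3.1) gives

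$$2\gamma(yD)'=y^2(\nu D-Z+c-\alpha\Theta)\le-y^2Z_1/8 .$$

So $D$ decreases and this inequality persists. For large $N$ it would force $D$ to vanish before $2y_1$. Thus $L_*<2y_1$. In every case $z\ge N$ up to $L_*$.

By (3.3), $\Theta$ is bounded on bounded subintervals of $[L_0,L_*)$. Equations (3.1) and (3.2) then bound the other unknowns, so the solution cannot blow up there.

Assume that $L_*=\infty$. By the preceding argument $Z$ is increasing, so $V\ge Z(y)/y$ on $[y,2y]$. We multiply (3.3) by $e^{-y^2/4\kappa}$ and integrate over this interval. Since $\Theta(2y)>0$, we obtain $\Theta\ge Z^2/(4y^2)$. The function $J:=2\nu yZ-2\gamma yD$ therefore satisfies

$$J\le2\nu yZ,\qquad J'=y^2(Z-c+\alpha\Theta)\ge\frac{y^2Z}2+\frac{Z^2}8\ge\frac y2Z^{3/2}.$$

Hence $J$ becomes positive, and afterwards $J'\ge C^{-1}y^{-1/2}J^{3/2}$. This forces blow-up at a finite $y$, a contradiction.

It remains to check transversality. If $\Theta(L_*)=0$, then $\Theta'(L_*)<0$. Otherwise (3.2) would give $\kappa\Theta''=-\Xi<0$ at a double zero, which is incompatible with $\Theta>0$ on its left. If $E(L_*)=0$, then $\gamma>0$ and $D\le c/N$ at $L_*$, so that

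$$E'\le\frac{y^3}2\Big(D^2-\frac Z\gamma(Z-c-\nu D)\Big)<0 .$$

This proves the claim. In particular, $L_*$ depends continuously on $\vartheta$.

**Fifth step: matching.** Lemma 3.1 provides two sign conditions:

- $\Gamma(L_*)<0$ whenever $\Theta(L_*)=0$;
- for $\vartheta=1$, property (b) gives $\Gamma(y)>0$ when $L_0\le y\le\min(L_*,3L_0)$.

If $\gamma=0$, the exit occurs through $\Theta=0$. Hence $\Gamma$ vanishes at some $L\in(L_0,L_*)$.

If $\gamma>0$, let $(\vartheta_0,1]$ be the maximal interval of parameters for which $\Theta>0$ on $[0,L_0]$. For $\vartheta=0$, the leading term of $\Xi$ at the origin is a positive multiple of $y^4$. That of $\Theta$ is then a negative multiple of $y^6$, so $\vartheta_0>0$.

For $\vartheta=\vartheta_0$, the function $\Theta$ is nonnegative on $[0,L_0]$ and vanishes somewhere. Its zeros are simple by the argument above, so its only zero is $L_0=L_*$. Thus $\Gamma(L_*)<0$ for $\vartheta=\vartheta_0$. For $\vartheta=1$, property (c) gives $L_*<3L_0$, and so $\Gamma(L_*)>0$.

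We choose $\vartheta$ with $\Gamma(L_*)=0$ and set $L:=L_*$. Then $\Theta(L)>0$, and therefore $E(L)=0$. In both cases alternative 1 holds. ∎

### 3.4. Smoothing and Choice of the Coupling

We join the inner profile of Lemma 3.2, whose stress we now call $q_-$, to the outer profile. The resulting $V$ is continuous, and it is $C^1$ if $\gamma>0$. The resulting $\Theta$ is positive and $C^1$. The stress jumps upwards at $L$, because $q_-\le0<q_+$.

By Lemma 3.1, $\Theta'(L)>-2\Theta(L)/L$. Inserting this in (3.3) gives

$$(1+4\kappa/L^2)\,\Theta(L)\ge V(L)^2/3,\qquad\text{whence}\qquad L^2\Theta(L)\ge Z(L)^2 .$$

Thus (3.6) holds, and $q/\Theta$ is nondecreasing on $[0,\infty)$. It remains to remove the jump.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Set

$$\chi_n:=\chi(n(y-L)),\qquad q_n:=(1-\chi_n)q_-+\chi_nq_+ .$$

Let $V_n$ solve the linear equation (3.1) with stress $q_n$ on $[0,L+2]$, with $V_n=V$ on $[0,L]$. The difference $q_n-q$ is bounded and supported in $[L,L+1/n]$. Hence $V_n\to V$ uniformly, and smoothly on $[L+1,L+2]$.

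If $\gamma>0$, then $D_n\to D$ uniformly. If $\gamma=0$, then $\nu(D_n-D)=q-q_n+o(1)$ and $q\ge q_n$. In both cases $D_n>0$ on $[L,L+2]$ for large $n$.

On $[L+1,L+2]$ we interpolate from $V_n$ back to $V$ with a fixed cut-off, and we redefine $q_n$ there by (3.1). Let $\Theta_n$ be the regular decaying solution of $\mathcal H\Theta_n=q_nD_n+\Xi_n$. The change in the source is supported in $[L,L+2]$ and tends to zero in $L^1$. By variation of constants, $\Theta_n-\Theta$ has the following behavior:

- it equals $o(1)M(y^2/\kappa)$ on $[0,L]$;
- it tends to zero in $C^1([L,L+2])$;
- it equals $o(1)\Theta_\infty$ on $[L+2,\infty)$.

So $\Theta_n>0$ for large $n$. Outside $[L,L+1/n]$, the quotient $q_n/\Theta_n$ is nondecreasing by Lemma 3.2 and (3.6). Indeed, it either vanishes or is a small $C^1$ perturbation, in the variable $y^2/(1+y^2)$, of a function with positive derivative. On $[L,L+1/n]$ we have

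$$\Big(\frac{q_n}{\Theta_n}\Big)'=(1-\chi_n)\Big(\frac{q_-}{\Theta_n}\Big)'+\chi_n\Big(\frac{q_+}{\Theta_n}\Big)'+\chi_n'\,\frac{q_+-q_-}{\Theta_n}\ge0 .$$

We fix a large $n$, drop the index, and set

$$U(y):=-2y\int_y^\infty V(s)s^{-2}\,ds .$$

The function $h$ belongs to $\mathcal C$ and vanishes at $0$ and at infinity. Hence $(1+y^2)U/y\in\mathcal C$ and $d(\infty)=0$. Also $q/\Theta\in\mathcal C$.

In alternative 1, $d$ is a diffeomorphism from $[0,1]$ onto $[d(0),0]$, as a function of $y^2/(1+y^2)$. Thus $q/\Theta=P(d)$ for a smooth nondecreasing $P$, with $P'>0$ at both endpoints.

In alternative 2, the same argument defines $P$ on $[d(L),0]$. It vanishes near $d(L)$, and we set $P=0$ below $d(L)$. Since $d\le d(L)$ and $q=0$ on $[0,L]$, the identity $q=\Theta P(d)$ again holds everywhere.

We extend $P$ to a smooth nondecreasing function on $\mathbb R$ that is constant near $\pm\infty$. It is nonpositive near $-\infty$ and positive near $+\infty$. So it has a nonnegative convex primitive $\Phi$.

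Finally, the equations are invariant under $(U,\Theta,\Phi)\mapsto(sU,s^2\Theta,\Phi(\cdot/s))$. A small $s>0$ gives $|\nabla\bar u|\le\delta$. This proves Theorem 2.2. ∎

## 4. Blow-up in Bounded Domains

We now prove Theorem 2.3. We shift time to $[-T,0)$, with $T\le1$, and put $\tau=-t$ and $\varrho=(\tau+|x|^2)^{1/2}$. Constants are independent of $T$.

The solution (2.1) is smooth up to $t=0$ away from the origin. For $j\ge0$ it satisfies

$$|\nabla^{j+1}\bar u|\le C_j\tau\varrho^{-2-j},\qquad|\nabla^j\bar u_t|\le C_j\varrho^{-1-j},\qquad|\nabla^j\bar\theta|\le C_j\varrho^{-2-j}.$$

In this section $\phi=(u,\theta)$ denotes a perturbation and $d=\operatorname{div}u$. Set

$$A:=\bar\theta\,\Phi''(\operatorname{div}\bar u)\ge0,\qquad B:=\Phi'(\operatorname{div}\bar u).$$

The linearization of the system with $F_2=0$ is $\mathcal L=(\mathcal L_1,\mathcal L_2)$, where

$$\mathcal L_1\phi=u_{tt}-Qu_t+kQ^2u-\nabla(Ad+B\theta),\qquad\mathcal L_2\phi=\theta_t-\kappa\Delta\theta-\mathcal K\phi,$$

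$$\mathcal K\phi:=(Ad+B\theta)\operatorname{div}\bar u_t+\bar\theta B\operatorname{div}u_t+2\,\mathbb De(\bar u_t):e(u_t).$$

### 4.1. The Linearized Flow in the Whole Space

Let $X$ be the space of triples $(u,v,\theta)$ on $\mathbb R^3$ with finite norm

$$|u(0)|+|\nabla u(0)|+\|\nabla^2u\|+\|v\|+\|\theta\| .$$

It is reflexive and separable. Test functions are dense in it: they are dense modulo affine displacements, and cutting off an affine function at radius $R$ costs $O(R^{-1/2})$.

We identify $\phi(t)$ with $(u,u_t,\theta)(t)$. Morrey's inequality gives $|\nabla u|\le C(1+|x|)^{1/2}\|\phi\|_X$. Hence, on $[-1,t_1]$ with $t_1<0$,

$$\|\nabla(Ad+B\theta)\|+\|\mathcal K\phi\|\le C_{t_1}\big(\|\phi\|_X+\|\nabla u_t\|+\|\nabla\theta\|\big).$$

By Lemma 2.1, Duhamel's formula and the singular Gronwall lemma, the equation $\mathcal L\phi=0$ is well posed in $X$. For $-1<t\le t_1$,

$$\begin{aligned}&\|\phi\|_X+(t+1)^{1/2}\big(k\|\nabla^3u\|+\|\nabla u_t\|+\|\nabla\theta\|\big)+(t+1)^{7/8}\|\nabla u_t\|_{C^{1/4}}\\&\qquad\le C_{t_1}\|\phi(-1)\|_X .\end{aligned}\tag{4.1}$$

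Define $\mathcal R_\ell(u,v,\theta):=(\ell^{-1}u,\ell v,\ell^2\theta)(\ell\,\cdot)$. By self-similarity,

$$\mathcal S(s)\phi(-1):=\mathcal R_{e^{-s/2}}\,\phi(-e^{-s})$$

defines a strongly continuous semigroup on $X$.

**Lemma 4.1.** *The essential growth bound of $\mathcal S$ is at most $-1/4$.*

*Proof.* The essential spectral radius of an operator is at most the infimum of the norms of its restrictions to closed subspaces of finite codimension [13]. Since $X^*$ is separable, it suffices to prove that

$$\limsup_n\|\mathcal S(s)\phi^n(-1)\|_X\le Ce^{-s/4}\tag{4.2}$$

for every weakly null sequence $\phi^n(-1)$ in the unit ball, with $C$ independent of $s$.

Fix $t_1=-e^{-s}$. For each $t\in(-1,t_1]$, estimate (4.1) and compact embeddings show that $u^n$, $\nabla u^n$, $u^n_t$, $\nabla u^n_t$ and $\theta^n$ tend to zero locally uniformly. Moreover, $A$, $\nabla A$, $\nabla B$ and the coefficients of $\mathcal K$ are $O(|x|^{-2})$ at infinity. Dominated convergence therefore gives, in $L^1(-1,t_1;L^6)$,

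$$\mathcal K\phi^n=o(1),\qquad\nabla(Ad^n+B\theta^n)=A\nabla d^n+B\nabla\theta^n+o(1).$$

Since $|B|\le\|\Phi'\|_\infty$ and $t_1+1\le1$, Lemma 2.1 yields

$$\limsup_n\Big(\|\theta^n(t_1)\|+\int_{-1}^{t_1}\|B\nabla\theta^n\|\,dt\Big)\le C,$$

with $C$ independent of $t_1$. We claim that, likewise,

$$\limsup_n\big(\|\nabla^2u^n(t_1)\|+\|u_t^n(t_1)\|\big)\le C.\tag{4.3}$$

If $k>0$, the bound on $\nabla^3u^n$ shows that $A\nabla d^n\to0$ in $L^1(-1,t_1;L^6)$. Then (4.3) follows from Lemma 2.1.

If $k=0$, we use

$$\|e^{(t_1-t)Q}\nabla(Ad^n)\|\le C(t_1-t)^{-1/2}\|Ad^n\|\to0,$$

which gives the bound on $u_t^n(t_1)$. Next let $w^n:=u^n_t-Qu^n$, and let $\mathbb P$ be the Helmholtz projection onto gradients. Since $w^n_t$ is a gradient, $(I-\mathbb P)w^n$ is constant in time. Moreover $\nu\nabla d^n=\mathbb Pu^n_t-\mathbb Pw^n$, so that

$$\partial_t\mathbb Pw^n+\frac A\nu\,\mathbb Pw^n=\frac A\nu\,\mathbb Pu^n_t+B\nabla\theta^n+o(1).$$

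The first term on the right tends to zero in $L^1(-1,t_1;L^6)$, because $\mathbb Pu_t^n(t)$ is weakly null in $W^{1,6}$. As $A\ge0$, integration at each point $x$ gives $\limsup_n\|w^n(t_1)\|\le C$. Together with $\|\nabla^2u\|\le C\|Qu\|$, this proves (4.3).

Finally, $\mathcal R_\ell$ multiplies $\|\nabla^2u\|$ and $\|v\|$ by $\ell^{1/2}$, and $\|\theta\|$ by $\ell^{3/2}$. The point values in the norm tend to zero. Hence (4.2) holds. ∎

By the spectral decomposition of quasi-compact semigroups [8, Section V.3], the generator of $\mathcal S$ has finitely many spectral points with real part above $-1/5$, all of finite multiplicity. We can therefore fix $\eta\in(0,1/5)$, $\eta'>0$ and a finite-rank projection $\Pi$ commuting with $\mathcal S$ such that, for $s\ge0$,

$$\|\mathcal S(s)(I-\Pi)\|_{X\to X}\le Ce^{-(\eta+\eta')s},\qquad\|\mathcal S(-s)\Pi\|_{X\to X}\le Ce^{(\eta-\eta')s}.\tag{4.4}$$

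By density, there is a finite-dimensional space $X_0\subset C_c^\infty$ that $\Pi$ maps bijectively onto $\Pi X$.

### 4.2. The Linearized Problem in the Domain

On $\Omega$ or on $\mathbb R^3$, with suprema over $-T\le t<0$, define

$$\begin{aligned}\|\phi\|_{\mathcal X}:={}&\sup\tau^{-\eta}\Big[\tau^{-1/2}|u(0,t)|+|\nabla u(0,t)|+\tau^{1/4}\big(\|\nabla^2u\|+\|u_t\|\big)\\&\qquad+\tau^{3/4}\big(k\|\nabla^3u\|+\|\nabla u_t\|+\|\theta\|\big)+\tau\|\nabla u_t\|_\infty+\tau^{5/4}\|\nabla\theta\|\Big]\\&+T^{-\eta}\sup\|\nabla u\|_\infty,\\[4pt]\|f\|_{\mathcal Y}:={}&\sup\tau^{-\eta}\big[\tau^{5/4}\|f_1\|+\tau^{7/4}\|f_2\|\big].\end{aligned}$$

The two square brackets are invariant under the scaling.

**Lemma 4.2.** *For small $T$ there is a linear operator $\mathcal T$ such that $\phi=\mathcal Tf$ solves $\mathcal L\phi=f$ in $\Omega$ with (1.3), and $\|\mathcal Tf\|_{\mathcal X}\le C\|f\|_{\mathcal Y}$. Moreover, $\mathcal R_{\sqrt T}\phi(-T)$ belongs to $X_0$ and has norm at most $CT^\eta\|f\|_{\mathcal Y}$.*

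*Proof.* **First step: the inner problem.** Let $\|f\|_{\mathcal Y}\le1$ on $\mathbb R^3$. Set $s_0=-\log T$ and

$$\hat f(s):=e^{-s}\mathcal R_{e^{-s/2}}(0,f_1,f_2)(-e^{-s}),\qquad\text{so that}\quad\|\hat f(s)\|_X\le e^{-\eta s}.$$

The rescaled solution with datum $\hat\phi_0$ is

$$\hat\phi(s)=\mathcal S(s-s_0)\hat\phi_0+\int_{s_0}^s\mathcal S(s-\sigma)\hat f(\sigma)\,d\sigma .$$

We choose $\hat\phi_0\in X_0$ such that

$$\Pi\hat\phi_0=-\int_{s_0}^\infty\mathcal S(s_0-\sigma)\Pi\hat f(\sigma)\,d\sigma .$$

Then (4.4) gives $\|\hat\phi_0\|_X\le CT^\eta$ and $\|\hat\phi(s)\|_X\le Ce^{-\eta s}$.

The higher norms in the bracket obey the same bound. For $s\ge s_0+1$ this follows from Duhamel's formula on $[s-1,s]$, since the singularities in (4.1) are integrable. For $s\le s_0+1$ we use in addition that $X_0$ is a finite-dimensional space of test functions.

Finally, integrating $\|\nabla u_t\|_\infty\le C\tau^{\eta-1}$ gives $\|\nabla u\|_\infty\le CT^\eta$. We have obtained a bounded right inverse $\mathcal T_{\rm in}$ of $\mathcal L$ on $\mathbb R^3$.

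**Second step: the outer problem.** On $\Omega$, let $\mathcal T_{\rm out}f$ solve

$$\theta_t-\kappa\Delta\theta=f_2,\qquad u_{tt}-Qu_t+kQ^2u=B\nabla\theta+f_1,$$

with (1.3) and zero data. We apply Lemma 2.1, first to $\theta$ and then to $u$, together with

$$\int_{-T}^t(t-\sigma)^{-a}|\sigma|^{-b}\,d\sigma\le C\tau^{1-a-b}\qquad(0\le a<1<a+b).$$

The relevant exponents are $b=7/4-\eta$ and $b=5/4-\eta$, both larger than one. This bounds every term of $\|\mathcal T_{\rm out}f\|_{\mathcal X}$ by $C\|f\|_{\mathcal Y}$, except for the two point values at the origin.

**Third step: gluing.** Choose $\chi_0,\chi_1\in C_c^\infty(\Omega)$ with $0\le\chi_0\le1$, $\chi_0=1$ near $0$, and $\chi_1=1$ on the support of $\chi_0$. Choose a smooth $\chi_2$ that vanishes near $0$ and equals one on the support of $1-\chi_0$. Set

$$\widetilde{\mathcal T}f:=\chi_1\mathcal T_{\rm in}(\chi_0f)+\chi_2\mathcal T_{\rm out}((1-\chi_0)f).$$

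This operator is bounded from $\mathcal Y$ to $\mathcal X$, and $\mathcal L\widetilde{\mathcal T}f=f+\mathcal Ef$.

The error $\mathcal Ef$ is supported away from the origin, where all coefficients are bounded. Its first component involves only $u$, $\nabla u$, $\nabla^2u$, $k\nabla^3u$, $u_t$, $\nabla u_t$ and $\theta$. Its second component may also involve $\nabla\theta$. The $L^6$ norms of the two components are thus at most $C\tau^{\eta-3/4}\|f\|_{\mathcal Y}$ and $C\tau^{\eta-5/4}\|f\|_{\mathcal Y}$.

Hence $\|\mathcal Ef\|_{\mathcal Y}\le CT^{1/2}\|f\|_{\mathcal Y}$, and we take $\mathcal T:=\widetilde{\mathcal T}(I+\mathcal E)^{-1}$. The inner datum is supported in $|x|\le C\sqrt T$, so $\chi_1$ does not alter it. ∎

### 4.3. The Nonlinear Problem

*Proof of Theorem 2.3.* The pair $(\bar u,\bar\theta)+\phi$ solves (1.1)–(1.2) if and only if $\mathcal L\phi=\mathcal N(\phi)$, where

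$$\mathcal N_1=\nabla n+\operatorname{div}F_2'(e(\bar u+u)),$$

$$\mathcal N_2=n\operatorname{div}(\bar u_t+u_t)+(Ad+B\theta)\operatorname{div}u_t+\mathbb De(u_t):e(u_t),$$

$$n:=(\bar\theta+\theta)\,\Phi'(\operatorname{div}\bar u+d)-\bar\theta B-Ad-B\theta .$$

By Taylor's formula, $n=\bar\theta d^2H_2+\theta dH_1$, where $H_1$ and $H_2$ are smooth functions of $(\operatorname{div}\bar u,d)$. Therefore

$$|n|\le C|d|\big(\varrho^{-2}|d|+|\theta|\big),$$

$$|\nabla n|\le C|d|\big(\varrho^{-3}|d|+\varrho^{-2}|\nabla d|+\varrho^{-1}|\theta|+|\nabla\theta|\big)+C|\theta||\nabla d| .$$

Suppose that $\|\phi\|_{\mathcal X}\le1$. The Morrey and Gagliardo–Nirenberg inequalities give

$$|d|\le C\min\big(T^\eta,\ \tau^{\eta-1/4}\varrho^{1/2}\big),\qquad\tau\|\theta\|_\infty+\tau^{1/2}\|u_t\|_\infty\le C\tau^\eta.\tag{4.5}$$

In particular, $\|\varrho^{-j}d\|\le C\tau^{\eta+1/4-j/2}$ for $j\ge2$. It follows that

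$$\|\nabla n\|\le CT^\eta\tau^{\eta-5/4},\qquad\|\mathcal N_2\|\le CT^\eta\tau^{\eta-7/4},\qquad\|\operatorname{div}F_2'(e(\bar u+u))\|\le C\tau^{-1/4}.$$

Differences are estimated factor by factor in the same way. On the unit ball of $\mathcal X$ we obtain

$$\|\mathcal N(\phi)\|_{\mathcal Y}\le CT^\eta,\qquad\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_{\mathcal Y}\le CT^\eta\|\phi-\tilde\phi\|_{\mathcal X}.\tag{4.6}$$

To meet the boundary conditions, set

$$\psi:=(\chi_0-1)(\bar u,\bar\theta)+(0,\theta_*).$$

This pair is smooth up to $t=0$. Its displacement is $O(\tau)$ and vanishes near the origin. Hence

$$\|\psi\|_{\mathcal X}\le CT^{1/4-\eta},\qquad\|\mathcal L\psi\|_{\mathcal Y}\le CT^{1-\eta}.$$

By Lemma 4.2 and (4.6), for small $T$ the map

$$f\mapsto\mathcal N(\psi+\mathcal Tf)-\mathcal L\psi$$

is a contraction of a fixed small ball of $\mathcal Y$, on which $\|\psi+\mathcal Tf\|_{\mathcal X}\le1$. Let $f$ be its fixed point. Then

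$$(\bar u,\bar\theta)+\psi+\mathcal Tf=\chi_0(\bar u,\bar\theta)+(0,\theta_*)+\mathcal Tf$$

solves (1.1)–(1.3). Its initial data are smooth and equal to $(0,0,\theta_*)$ near $\partial\Omega$. The right-hand sides of the equations are locally bounded in time with values in $L^6$. By maximal regularity it is a strong solution.

The correction to the initial temperature is supported in $|x|\le C\sqrt T$ and has size $O(T^{\eta-1})$. On that set $\bar\theta(\cdot,-T)\ge1/(CT)$. So $\theta_0\ge\theta_*$ for small $T$, and the minimum principle for (1.2) keeps the temperature positive.

The displacement gradient is bounded by $\delta+T^\eta\le2\delta$. Finally, (4.5) applied to $\psi+\mathcal Tf$ gives (2.2), after shifting time back to $[0,T)$. ∎

**Remark 4.3.** The support of $\chi_0$ may be a ball of arbitrarily small radius $r$. For small $T$ the data then satisfy

$$\|u_0\|_{H^2}^2+\|u_1\|_{L^2}^2+\|\theta_0-\theta_*\|_{L^1}\le Cr .$$

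Blow-up therefore occurs in every energy neighborhood of a state of rest with constant temperature.

**Remark 4.4.** Converging fronts in inviscid media go back to Guderley [12]; see [3] for the equations of state that permit them. In Theorem 2.2 the front keeps a constant Reynolds number as it converges, which explains why dissipation does not arrest it.
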